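\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniformly Degenerate Parabolic Equations]
{A Short Proof of Schauder Regularity and Convergence for Uniformly Degenerate Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Han and Xie on existence, global H\"older regularity,
and long-time convergence for uniformly degenerate parabolic equations.
The Taylor polynomial of a solution at a boundary point obeys a linear ordinary differential equation,
and one comparison with this polynomial gives regularity of any prescribed order.
We also correct one of the convergence statements.
\end{abstract}

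\maketitle

\section{Introduction}\label{sec-intro}

Parabolic equations whose diffusion vanishes like the square of the distance to the boundary arise, for instance,
from geometric flows on asymptotically hyperbolic manifolds.
They were studied in Sobolev spaces by Kim \cite{Kim} and by Dong and Ryu \cite{DR}.
For smooth time-independent coefficients, Bahuaud \cite{Bahuaud} obtained weighted Schauder estimates
and smoothness up to the boundary from a heat calculus.
The theory in the ordinary H\"older spaces is due to Han and Xie \cite{HX}.
In this paper, we give a simpler proof of their main results.

Let $\Omega\subset\mathbb R^n$ be a bounded domain with a $C^1$-boundary.
Let $\rho\in C^1(\bar\Omega)$ be a defining function, that is, $\rho>0$ in $\Omega$,
while $\rho=0$ and $|\nabla\rho|=1$ on $\partial\Omega$.
Thus $\rho$ is comparable to $d=\operatorname{dist}(\cdot,\partial\Omega)$.
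We fix an integer $k\ge0$ and a constant $\alpha\in(0,1)$, write $s=k+\alpha$, and assume throughout that
\begin{equation}\label{eq-rho}
\rho\in C^{k,\alpha}(\bar\Omega)\cap C^2(\Omega)\quad\text{and}\quad \rho D^2\rho\in L^\infty(\Omega).
\end{equation}
Put $Q_T=\Omega\times(0,T]$ and $S_T=\partial\Omega\times[0,T]$. Our operators are
$$
A=\rho^2a_{ij}\partial_{ij}+\rho b_i\partial_i+c,\qquad L=A-\partial_t,
$$
where the coefficients are bounded functions of $(x,t)$, and $(a_{ij})$ is symmetric with
$a_{ij}\xi_i\xi_j\ge\lambda|\xi|^2$ for a fixed $\lambda>0$. We study the problem
\begin{equation}\label{eq-problem}
Lu=f\quad\text{in }Q_T,\qquad u(\cdot,0)=\phi\quad\text{in }\Omega.
\end{equation}
A \emph{solution} is continuous in $\Omega\times[0,T]$ and has continuous derivatives $Du$, $D^2u$, $\partial_tu$ in $Q_T$.
Here and below, $D$ acts on $x$ only. The problem in \cite{HX} has the further condition
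\begin{equation}\label{eq-lateral}
u=h\quad\text{on }S_T,\qquad\text{where}\quad\partial_th=ch-f,\quad h(\cdot,0)=\phi.
\end{equation}
For bounded solutions, this condition will be part of the conclusion.

\subsection{Notations}
For a compact interval $I$, set $Q_I=\Omega\times I$.
The $C^\alpha$-norm of a function of $(x,t)$ is taken with respect to the distance $\max\{|x-x'|,|t-t'|^{1/2}\}$. Define
\begin{align*}
\|g\|_{C^{k,\alpha}(\bar Q_I)}&=\sum_{|\beta|+2i\le k}\|D^\beta\partial_t^ig\|_{C^\alpha(\bar Q_I)},\\
\|u\|_{X,I}&=\sum_{j=0}^{k+2}\|\rho^{(j-k)_+}D^ju\|_{C^\alpha(\bar Q_I)},\\
\|u\|_{C^{k,2+\alpha}(\bar Q_I)}&=\|u\|_{X,I}+\sum_{|\beta|+2i\le k+2,\ i\ge1}\|D^\beta\partial_t^iu\|_{C^\alpha(\bar Q_I)}.
\end{align*}
The space $C^{k,2+\alpha}(\bar Q_I)$ consists of the functions of finite norm
for which $\rho D^{k+1}u$ and $\rho^2D^{k+2}u$ vanish on $\partial\Omega\times I$.
Its time-independent elements form the Banach space $C^{k,2+\alpha}(\bar\Omega)$. We abbreviate
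$$
X=C^{k,2+\alpha}(\bar\Omega),\qquad Y=C^{k,\alpha}(\bar\Omega),\qquad \|g\|_{Y,I}=\sup_{t\in I}\|g(t)\|_Y,
$$
where $g(t)=g(\cdot,t)$. The $C^{k,2+\alpha}_*(\bar Q_I)$-norm is obtained by measuring the terms with $i\ge1$
in the $C^{k,2+\alpha}$-norm by
$\|g\|_{C^\alpha_*(\bar Q_I)}=\sup_{t\in I}\|g(t)\|_{C^\alpha(\bar\Omega)}$.

These norms are equivalent to those of \cite{HX}, with one convention made explicit.
For odd $k$, the definition of $C^{k,\alpha}(\bar Q_T)$ displayed there does not list
the H\"older continuity in $t$ of $\partial_t^{(k-1)/2}g$.
It must be included for the regularity theorem to hold, since $\partial_tu=-f$ when $c=0$, $\phi=0$, and $f=f(t)$.

\subsection{Main Results}
The first theorem gives existence and regularity together.

\begin{thm}\label{thm-main}
Assume $a_{ij},b_i,c,f\in C^{k,\alpha}(\bar Q_T)$ and $\phi\in C^{k,2+\alpha}(\bar\Omega)$.
Then \eqref{eq-problem} has exactly one bounded solution $u$.
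It belongs to $C^{k,2+\alpha}(\bar Q_T)$ and satisfies \eqref{eq-lateral} and
$$
\|u\|_{C^{k,2+\alpha}(\bar Q_T)}\le C\big\{\|\phi\|_{C^{k,2+\alpha}(\bar\Omega)}+\|f\|_{C^{k,\alpha}(\bar Q_T)}\big\}.
$$
The constant $C$ is determined by $n,T,\lambda,k,\alpha,\Omega,\rho$, and the $C^{k,\alpha}(\bar Q_T)$-norms of the coefficients.
\end{thm}

This contains Theorems 1.2 and 1.3 and Corollary 1.4 of \cite{HX}.
The regularity theorem there assumes that $\partial\Omega$ and $\rho$ are $C^{k+1,\alpha}$
and that $\rho D^{k+2}\rho\in C^\alpha(\bar\Omega)$, which is more than \eqref{eq-rho}.

Suppose now that the coefficients have limits $\bar a_{ij},\bar b_i,\bar c$ as $t\to\infty$.
Let $\bar A$ be the operator with these coefficients. Its characteristic polynomial is
$$
P(\mu)=\mu(\mu-1)\bar a_{ij}\nu_i\nu_j+\mu\bar b_i\nu_i+\bar c\quad\text{on }\partial\Omega,\qquad \nu=\nabla\rho.
$$

\begin{thm}\label{thm-conv}
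Let the assumptions of Theorem \ref{thm-main} hold for every $T$, and let $\rho D^2\rho$ tend to zero at $\partial\Omega$.
Suppose that $a_{ij}(t),b_i(t),c(t),f(t)$ converge in $C^{k,\alpha}(\bar\Omega)$ to $\bar a_{ij},\bar b_i,\bar c,\bar f$
as $t\to\infty$, and that
$$
\bar c\le0\quad\text{in }\Omega,\qquad \bar c<0\quad\text{and}\quad P(k+\alpha)<0\quad\text{on }\partial\Omega.
$$
Then $\bar Av=\bar f$ has exactly one bounded solution $v\in C^2(\Omega)$.
It belongs to $C^{k,2+\alpha}(\bar\Omega)$ and equals $\bar f/\bar c$ on $\partial\Omega$.
With $I=[T,T+1]$, the following statements hold as $T\to\infty$.

$\mathrm{(i)}$ $\|u-v\|_{X,I}+\|\partial_tu\|_{Y,I}\to0$. In particular, $u(T)\to v$ in $C^{k,2+\alpha}(\bar\Omega)$.

$\mathrm{(ii)}$ If, for $1\le m\le k/2$, the $m$-th time derivatives of $a_{ij},b_i,c,f$ tend to zero
in $C^{k-2m,\alpha}(\bar\Omega)$, then $\|u-v\|_{C^{k,2+\alpha}_*(\bar Q_I)}\to0$.

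$\mathrm{(iii)}$ If the $C^{k,\alpha}(\bar Q_I)$-norms of $a_{ij}-\bar a_{ij}$, $b_i-\bar b_i$, $c-\bar c$, $f-\bar f$ tend to zero,
then $\|u-v\|_{C^{k,2+\alpha}(\bar Q_I)}\to0$.
\end{thm}

Part (iii) contains Theorem 1.9 and Corollary 1.10 of \cite{HX}.
Theorem 1.8 of \cite{HX} asserts the conclusion of (ii) without the hypothesis on time derivatives.
For $k\le1$ that hypothesis is empty.
For $k\ge2$, part (i) gives everything asserted there except the decay of the terms containing $\partial_t^iu$ with $i\ge2$,
and this decay can fail.

\begin{example}
Take $k\ge2$, $\Omega=B_1$, $\rho=(1-|x|^2)/2$, and $L=\rho^2\Delta-s^2-\partial_t$, so that $P(s)=-s<0$. Let
$$
u=(1+t)^{-2}\sin\big((1+t)^2\big),\qquad f=Lu=-s^2u-\partial_tu.
$$
Then $f$ is smooth, $f(t)\to0$ in $C^{k,\alpha}(\bar\Omega)$, and $v=0$.
However, $\partial_t^2u=-4\sin((1+t)^2)+o(1)$ does not tend to zero.
\end{example}

We now describe the proof.
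In \cite{HX}, solutions are constructed by vanishing viscosity. The boundary is then flattened,
separate boundary estimates are proved for tangential and normal derivatives,
and an induction is run on the differentiated problems.
A second such induction, together with the elliptic theory of \cite{HXe}, gives the convergence.

Our argument rests on the fact that $A$ does not lower the order of vanishing at a point $z\in\partial\Omega$.
The equation therefore induces an ODE on Taylor polynomials at $z$,
whose solution $p_z$ is available before any boundary regularity of $u$ is known.
One use of the maximum principle gives $|u-p_z|\le C|x-z|^{k+\alpha}$, and interior estimates do the rest.
We need no flattening, no distinction between tangential and normal directions,
and no boundary value problem for a derivative of $u$.
For $\bar A$, the ODE is triangular with diagonal entries among $P(0),\dots,P(k)$.
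This leads to a contraction, which yields both $v$ and the convergence.
Apart from the weak maximum principle, the only PDE results we quote are two classical facts
about uniformly parabolic equations: solvability in smooth cylinders and an interior Schauder estimate.

Several ingredients are borrowed.
The barriers $|x-z|^\mu$ and $|x-z|^\mu+K\rho^\mu$, the rescaled intermediate Schauder estimate,
and the extension by zero to negative times are all used in \cite{HX}.
Our ODE is \eqref{eq-lateral} when $k=0$; for $k=1$ and a flat boundary, it occurs in the proof of \cite[Lemma 3.9]{HX}.
A negative power of $\rho$ replaces the boundary condition in \cite[Lemma 3.2]{HXe},
and barriers were combined with scaling in the elliptic setting by Graham and Lee \cite{GL}.
Pointwise approximation by polynomials is a familiar route to Schauder estimates; see \cite{Caffarelli,Han}.

Section \ref{sec-existence} constructs the bounded solution.
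Theorems \ref{thm-main} and \ref{thm-conv} are proved in Sections \ref{sec-regularity} and \ref{sec-convergence}, respectively.
Section \ref{sec-appendix} records the interior estimate.

\section{The Existence of Solutions}\label{sec-existence}

We begin with a comparison lemma that requires no lateral boundary values. For $\mu\in\mathbb R$,
\begin{equation}\label{eq-power}
\rho^{-\mu}A\rho^\mu=\mu(\mu-1)a_{ij}\rho_i\rho_j+\mu b_i\rho_i+c+\mu\rho a_{ij}\rho_{ij},
\end{equation}
and this function is bounded by \eqref{eq-rho}.

\begin{lemma}\label{lem-comparison}
Let $W\in C^2(\Omega)$ be nonnegative, with $AW\le\omega W$ in $Q_T$ for some $\omega\in\mathbb R$.
If $F\ge0$ and $w$ is a bounded solution of
$$
|Lw|\le Fe^{\omega t}W\quad\text{in }Q_T,\qquad |w(0)|\le FW\quad\text{in }\Omega,
$$
then $|w|\le F(1+t)e^{\omega t}W$ in $Q_T$.
\end{lemma}

\begin{proof}
Choose $N$ with $A\rho^{-1}\le N\rho^{-1}$. For $\varepsilon>0$, the functions
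$$
w_\pm=\pm w-F(1+t)e^{\omega t}W-\varepsilon e^{Nt}\rho^{-1}
$$
satisfy $Lw_\pm\ge0$. They are negative at $t=0$ and, since $w$ is bounded, near $S_T$.
The weak maximum principle gives $w_\pm\le0$. Let $\varepsilon\to0$.
\end{proof}

Taking $W=1$ and $F=0$, we see that \eqref{eq-problem} has at most one bounded solution.

We call a continuous function $u$ a \emph{strong solution} of $Lu=f$ in $Q_I$ if its weak derivatives $Du$, $D^2u$, $\partial_tu$
are bounded in $\Omega'\times I$ for each $\Omega'\Subset\Omega$ and the equation holds almost everywhere.
Whenever $u(0)=0$, we set
\begin{equation}\label{eq-extension}
u(t)=0,\quad f(t)=0,\quad A(t)=A(0)\qquad\text{for }t<0.
\end{equation}
Since $u$ is continuous across $t=0$, a strong solution on $[0,T]$ then becomes one on $[-1,T]$.
Hence the interior estimate, Theorem \ref{thm-interior}, applies down to $t=0$.

\begin{lemma}\label{lem-existence}
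If $a_{ij},b_i,c,f\in C^\alpha(\bar Q_T)$ and $\phi=0$, then \eqref{eq-problem} has a bounded solution,
which is also a strong solution in $Q_{[0,T]}$.
\end{lemma}

\begin{proof}
Take smooth domains $\Omega_m\Subset\Omega$ and cutoffs $\chi_m\in C_c^\infty(\Omega_m)$, $0\le\chi_m\le1$,
which are eventually equal to $1$ on each compact subset of $\Omega$.
In $\Omega_m\times(0,T]$, the operator $L$ is uniformly parabolic with $C^\alpha$-coefficients,
and $\chi_mf$ is a $C^\alpha$-function vanishing on the lateral boundary.
By \cite[Chapter IV, Theorem 5.2]{LSU}, the equation $Lu_m=\chi_mf$ with zero initial and boundary values therefore has a solution
with $u_m,Du_m,D^2u_m,\partial_tu_m\in C^\alpha(\bar\Omega_m\times[0,T])$.
The maximum principle gives $|u_m|\le Te^{T\sup|c|}\sup|f|$.
By \eqref{eq-extension}, Theorem \ref{thm-interior} with $k=0$, and the equation,
these four functions are bounded in $C^\alpha(\bar\Omega'\times[0,T])$ as $m\to\infty$, for each $\Omega'\Subset\Omega$.
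A diagonal subsequence converges to the required solution.
\end{proof}

\section{The Higher Regularity of Solutions}\label{sec-regularity}

We first collect some calculus facts.
Let $\mathcal P$ be the space of polynomials in $x$ of degree at most $k$.
For $z\in\partial\Omega$ and $g\in Y$, let $J_zg\in\mathcal P$ be the Taylor polynomial of $g$ at $z$.
Then $\|J_zg\|_Y\le C\|g\|_Y$.
As $\partial\Omega$ is $C^1$, any $x\in\Omega$ is joined to $z$ by a path through $\Omega$ of length at most $C|x-z|$.
Integration along such paths gives
\begin{equation}\label{eq-taylor}
|D^j(g-J_zg)(x)|\le C\|g\|_Y|x-z|^{s-j}\quad\text{for }0\le j\le k.
\end{equation}
Here and below, constants are independent of $z$.

Next, let $l\le k$ and $m\le2$. In the Leibniz expansion of $D^l(\rho^mD^mu)$,
each term containing $D^ju$ has at least $(j-k)_+$ undifferentiated factors $\rho$. Hence
\begin{equation}\label{eq-leibniz}
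\|D^l(\rho^mD^mu)\|_{C^\alpha(\bar Q_I)}\le C\|u\|_{X,I}.
\end{equation}
In particular, $A(t)$ maps $X$ to $Y$, with norm at most a constant times the sum of the $Y$-norms of its coefficients.

The last fact is a special case of a result of Gehring and Martio \cite{GM}.

\begin{lemma}\label{lem-glue}
If $\|g\|_{C^\alpha(B_{d(x)/4}(x))}\le F$ for all $x\in\Omega$, then $\|g\|_{C^\alpha(\bar\Omega)}\le CF$,
where $C=C(\Omega,\alpha)$.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ is $C^1$, there is $\kappa\in(0,1)$ with the following property.
For $x,y\in\Omega$ with $\ell=|x-y|\le\kappa$, there is a unit vector $e$ such that
$B_{\kappa\sigma}(x+\sigma e)$ and $B_{\kappa\sigma}(y+\sigma e)$ lie in $\Omega$ for $0<\sigma\le\kappa$.
As $|g|\le F$, we need only consider $0<\ell\le\kappa^2/8$. Set
$$
\sigma_i=(8\ell/\kappa)(1-\kappa/8)^i,\qquad x_i=x+\sigma_ie,\qquad y_i=y+\sigma_ie.
$$
Then $|x_i-x_{i+1}|=\ell(1-\kappa/8)^i\le d(x_i)/8$, the same holds for $y_i$, and $|x_0-y_0|=\ell\le d(x_0)/8$. Therefore
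$$
|g(x)-g(y)|\le F\ell^\alpha\Big\{1+2\sum_{i\ge0}(1-\kappa/8)^{i\alpha}\Big\}\le CF\ell^\alpha,
$$
as claimed.
\end{proof}

\subsection{The Regularity of the Derivatives in $x$}
For $z\in\partial\Omega$, consider the following linear ODE in the finite-dimensional space $\mathcal P$:
\begin{equation}\label{eq-ode}
\partial_tp_z=J_z(Ap_z-f).
\end{equation}
If $Lu=f$ and $p_z$ solves \eqref{eq-ode}, then
\begin{equation}\label{eq-remainder}
L(u-p_z)=(1-J_z)(f-Ap_z).
\end{equation}
The right-hand side is a Taylor remainder, so it is $O(r_z^s)$, where $r_z=|x-z|$.
The function $r_z^s$ is also a barrier: from $|D^jr_z^s|\le Cr_z^{s-j}$ and $\rho\le Cr_z$, we get
\begin{equation}\label{eq-barrier}
Ar_z^s\le(c+C_0\rho/r_z)r_z^s\le Cr_z^s.
\end{equation}
The next lemma shows that a pointwise bound for $u-p_z$ is all we need.

\begin{lemma}\label{lem-criterion}
Let $I=[t_0,t_1]$ and $I'=[t_0-1,t_1]$. Let $u$ be a strong solution of $Lu=f$ in $Q_{I'}$,
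with coefficients of finite $\|\cdot\|_{Y,I'}$-norm.
Suppose that for each $z\in\partial\Omega$ some Lipschitz map $p_z:I'\to\mathcal P$ solves \eqref{eq-ode} almost everywhere and
$$
\|f\|_{Y,I'}+\|p_z\|_{Y,I'}\le F,\qquad |u-p_z|\le Fr_z^s\quad\text{in }Q_{I'}.
$$
Then $u(t)\in X$ for $t\in I$, and $\|u\|_{X,I}\le CF$.
The constant depends only on $n,\lambda,k,\alpha,\Omega,\rho$, $t_1-t_0$, and the above norms of the coefficients.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$, a nearest point $z\in\partial\Omega$, and $r=d(x_0)/2$.
In $B_r(x_0)$ we have $r\le d\le r_z\le3r$. For $y\in B_1$, set
$$
w(y,t)=r^{-s}(u-p_z)(x_0+ry,t),\qquad \tilde\rho(y)=r^{-1}\rho(x_0+ry).
$$
By \eqref{eq-remainder},
$$
\tilde\rho^2a_{ij}\partial_{ij}w+\tilde\rho b_i\partial_iw+cw-\partial_tw=r^{-s}(1-J_z)(f-Ap_z)\quad\text{in }B_1\times I',
$$
where $a_{ij},b_i,c$ and the right-hand side are evaluated at $(x_0+ry,t)$.
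Uniformly in $x_0$, the function $\tilde\rho$ is bounded away from zero and is bounded in $C^{k,\alpha}(\bar B_1)$.
At each time, the right-hand side has $C^{k,\alpha}(\bar B_1)$-norm at most $CF$.
Indeed, \eqref{eq-taylor} bounds its derivatives, and the H\"older seminorm of its $k$-th derivative
equals that of $D^k(f-Ap_z)$ in $B_r(x_0)$.
Also $|w|\le3^sF$. Theorem \ref{thm-interior} now gives
$$
\sum_{j=0}^{k+2}\|D^jw\|_{C^\alpha(\bar B_{1/2}\times I)}\le CF.
$$
For $j\le k+2$ and $m=(j-k)_+$, we have $s+m-j\ge\alpha$ and
$$
\big(\rho^mD^j(u-p_z)\big)(x_0+ry,t)=r^{s+m-j}\big(\tilde\rho^mD^jw\big)(y,t).
$$
Thus, in $B_{r/2}(x_0)\times I$, the function $\rho^mD^j(u-p_z)$ is bounded by $CFr^\alpha$ and has $C^\alpha$-norm at most $CF$.
If $j>k$, then $D^jp_z=0$, and so $\rho^mD^ju$ tends to zero at the boundary.
If $j\le k$, then $D^jp_z$ and its Lipschitz constant in $(x,t)$ are at most $CF$, by \eqref{eq-ode}. In either case,
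$$
\|\rho^mD^ju\|_{C^\alpha(B_{d(x_0)/4}(x_0)\times I)}\le CF.
$$
Since $x_0$ is arbitrary, this gives the required H\"older estimate in $t$.
Lemma \ref{lem-glue}, applied at each time, gives the estimate in $x$.
\end{proof}

\begin{thm}\label{thm-space}
Let $I=[0,T]$ and $\phi\in X$. Assume that $a_{ij},b_i,c,f$ and their $x$-derivatives up to order $k$ belong to $C^\alpha(\bar Q_T)$.
Then \eqref{eq-problem} has a unique bounded solution $u$. It satisfies $u(t)\in X$ for $t\in I$, and
$$
\|u\|_{X,I}\le C\big\{\|\phi\|_X+\|f\|_{Y,I}\big\}.
$$
The constant depends only on $n,T,\lambda,k,\alpha,\Omega,\rho$, and the $\|\cdot\|_{Y,I}$-norms of the coefficients.
\end{thm}

\begin{proof}
By \eqref{eq-leibniz}, we may replace $u$ and $f$ by $u-\phi$ and $f-A\phi$, and so assume $\phi=0$.
Let $u$ be given by Lemma \ref{lem-existence}, and put $F=\|f\|_{Y,I}$.
For $z\in\partial\Omega$, solve \eqref{eq-ode} with $p_z(0)=0$.
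The coefficients of this ODE are continuous and bounded independently of $z$,
so Gronwall's inequality gives $\|p_z\|_{Y,I}\le CF$.
By \eqref{eq-remainder} and \eqref{eq-taylor}, $|L(u-p_z)|\le CFr_z^s$.
In view of \eqref{eq-barrier}, Lemma \ref{lem-comparison} applies with $W=r_z^s$ and yields
$$
|u-p_z|\le CFr_z^s\quad\text{in }Q_T.
$$
Extend to $t<0$ by \eqref{eq-extension} and $p_z(t)=0$, and apply Lemma \ref{lem-criterion}.
\end{proof}

\subsection{The Regularity of the Derivatives in $t$}
These derivatives can be read off from the equation.

\begin{lemma}\label{lem-time}
Assume $a_{ij},b_i,c,f\in C^{k,\alpha}(\bar Q_I)$. If $Lu=f$ in $Q_I$ and $\|u\|_{X,I}<\infty$, then
$$
\|u\|_{C^{k,2+\alpha}(\bar Q_I)}\le C\Big\{\|u\|_{X,I}+\sum_{|\beta|+2i\le k}\|D^\beta\partial_t^if\|_{C^\alpha(\bar Q_I)}\Big\}.
$$
The same holds with $C^{k,2+\alpha}_*$ on the left and $C^\alpha_*$ in the sum.
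In each case, $C$ depends on $a_{ij},b_i,c$ only through the norm used for $f$.
\end{lemma}

\begin{proof}
We bound $D^\beta\partial_t^iu$, for $i\ge1$ and $|\beta|+2i\le k+2$, by induction on $i$, using the distributional identity
$$
D^\beta\partial_t^iu=D^\beta\partial_t^{i-1}(Au-f).
$$
The case $i=1$ follows from \eqref{eq-leibniz}. For $i\ge2$, expand the right-hand side by the Leibniz rule.
The derivatives falling on $\rho$, $f$, and the coefficients have parabolic order at most $|\beta|+2i-2\le k$.
Those falling on $u$ are $D^\gamma\partial_t^lu$ with $l<i$ and $|\gamma|\le|\beta|+2$.
If $l=0$, then $|\gamma|\le k$, and the term is controlled by $\|u\|_{X,I}$.
If $l\ge1$, then $|\gamma|+2l\le k+2$, and the induction hypothesis applies.
Since $C^\alpha$ and $C^\alpha_*$ are normed algebras, both estimates follow.
The derivatives so obtained are continuous, hence classical.
\end{proof}

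\begin{proof}[Proof of Theorem \ref{thm-main}]
Theorem \ref{thm-space} and Lemma \ref{lem-time} give everything except \eqref{eq-lateral}.
Since $\rho Du$ and $\rho^2D^2u$ vanish on $S_T$, the equation reduces there to $\partial_tu=cu-f$.
Hence $u=h$ on $S_T$.
\end{proof}

\section{The Convergence of Solutions}\label{sec-convergence}

In this section, the assumptions of Theorem \ref{thm-conv} are in force.
For $\phi\in X$, let $E(t)\phi$ be the solution of $\partial_tu=\bar Au$, $u(0)=\phi$, given by Theorem \ref{thm-main}.
We first show that it decays in $X$.

\begin{lemma}\label{lem-decay}
There are $C,\delta>0$ such that $\|E(t)\phi\|_X\le C(1+t)e^{-\delta t}\|\phi\|_X$ for all $\phi\in X$ and $t\ge2$.
\end{lemma}

\begin{proof}
Let $\|\phi\|_X=1$ and $u(t)=E(t)\phi$.

Step 1. We estimate $u$ by a classical exponential barrier; compare \cite[Chapter 6]{Friedman}.
The set $\{\bar c=0\}$ is a compact subset of $\Omega$, so $\bar Ae^{\gamma x_1}>0$ in a neighborhood of it for a large $\gamma$.
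Outside that neighborhood, $\bar c$ has a negative upper bound.
Hence, for a large $N$, the function $\psi=N-e^{\gamma x_1}$ satisfies $\psi\ge1$ and
$\bar A\psi=N\bar c-\bar Ae^{\gamma x_1}<0$ on $\bar\Omega$.
Moreover, $P$ is convex in $\mu$ and negative at $0$ and $s$. We can thus fix $\delta>0$ with
\begin{equation}\label{eq-delta}
\bar A\psi\le-2\delta\psi\quad\text{in }\Omega,\qquad P(\mu)\le-3\delta\quad\text{on }\partial\Omega\ \text{ for }0\le\mu\le s.
\end{equation}
Lemma \ref{lem-comparison} with $W=\psi$ gives $|u|\le Ce^{-\delta t}$.

Step 2. We estimate the solution of $\partial_tp_z=J_z\bar Ap_z$ with $p_z(0)=J_z\phi$.
After a rigid motion, $z=0$ and $\nu(z)=e_n$, so that $\rho=x_n+o(|x|)$.
For $|\beta|\le k$, \eqref{eq-taylor} gives, as $x\to0$ in $\Omega$,
$$
J_z\bar Ax^\beta=\big(x_n^2\bar a_{ij}(z)\partial_{ij}+x_n\bar b_i(z)\partial_i+\bar c(z)\big)x^\beta+o(|x|^{|\beta|}).
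$$
The error term is a polynomial, and $\Omega$ contains a truncated open cone with vertex $0$.
Hence the error involves only monomials of degree greater than $|\beta|$.
The main term is $P(\beta_n)x^\beta$ plus monomials of degree $|\beta|$ with a higher power of $x_n$.
If the monomials are ordered first by $|\beta|$ and then by $\beta_n$, the matrix of $J_z\bar A$ on $\mathcal P$ is therefore triangular.
Its diagonal entries are $P(\beta_n)\le-3\delta$, and all its entries are bounded independently of $z$.
Solving the equations one after another, we get
$$
\|p_z(t)\|_Y\le C(1+t)^{\dim\mathcal P}e^{-3\delta t}\le Ce^{-\delta t}.
$$

Step 3. We estimate $w=u-p_z$. By \eqref{eq-power}, the functions $\bar c$ and $\rho^{-s}\bar A\rho^s$ are continuous on $\bar\Omega$,
with boundary values $P(0)$ and $P(s)$.
By \eqref{eq-delta}, both are at most $-2\delta+M\rho^s$ in $\Omega$ for a large $M$.
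Set $B=\bar A-M\rho^s$. With \eqref{eq-barrier}, we obtain
$$
B\rho^s\le-2\delta\rho^s,\qquad Br_z^s\le(-2\delta+C_0\rho/r_z)r_z^s.
$$
Since $\rho/r_z$ is bounded, $C_0\rho/r_z\le\delta+\delta K(\rho/r_z)^s$ for a large $K$.
Hence $W=r_z^s+K\rho^s$ satisfies $BW\le-\delta W$ in all of $\Omega$. By \eqref{eq-remainder},
$$
(B-\partial_t)w=-(1-J_z)\bar Ap_z-M\rho^sw.
$$
Steps 1 and 2 and \eqref{eq-taylor} bound the right-hand side in absolute value by $Ce^{-\delta t}W$.
Also $|w(0)|=|\phi-J_z\phi|\le CW$.
Lemma \ref{lem-comparison}, applied to $B$, gives $|w|\le C(1+t)e^{-\delta t}r_z^s$.
We conclude by Lemma \ref{lem-criterion} with $I=[t-1,t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
Fix $\tau\ge2$ such that $E(\tau)$ has norm at most $1/2$ on $X$.

Step 1. We construct $v$. Let $U(t)\phi$ be the solution of $\bar Au-\partial_tu=\bar f$ with $u(0)=\phi\in X$.
By uniqueness, $U(t)U(t')=U(t+t')$ and $U(t)\phi-U(t)\phi'=E(t)(\phi-\phi')$.
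Thus $U(\tau)$ is a contraction of $X$ and has a unique fixed point $v$.
Each $U(t)v$ is also a fixed point, so $U(t)v=v$ for all $t$. This means that $\bar Av=\bar f$.
Since $v\in X$, the equation reduces on $\partial\Omega$ to $\bar cv=\bar f$.
The difference of two bounded solutions is a stationary solution of $\partial_tw=\bar Aw$.
By Lemma \ref{lem-comparison} with $W=\psi$, it is $O(e^{-\delta t})$, hence zero.

Step 2. We prove the convergence. Let $u$ solve \eqref{eq-problem} and set $w=u-v$. Then
$$
Lw=g,\qquad g=f-\bar f-(A-\bar A)v.
$$
By \eqref{eq-leibniz}, $\|A(t)-\bar A\|_{X\to Y}\to0$ and $\|g(t)\|_Y\to0$.
The coefficients are bounded in $Y$ on $[0,\infty)$,
so Theorem \ref{thm-space} holds on $I_T=[T,T+\tau]$ with a constant independent of $T$. As $T\to\infty$, it gives
\begin{equation}\label{eq-window}
\|w\|_{X,I_T}\le C\|w(T)\|_X+o(1).
\end{equation}
The function $\tilde w(t)=w(t)-E(t-T)w(T)$ vanishes at $t=T$ and solves
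$$
(\bar A-\partial_t)\tilde w=g-(A-\bar A)w.
$$
By \eqref{eq-window}, the $\|\cdot\|_{Y,I_T}$-norm of the right-hand side is $o(1)(1+\|w(T)\|_X)$.
By \eqref{eq-leibniz}, Theorem \ref{thm-space} applies to $\tilde w$, and we get
$$
\|w(T+\tau)\|_X\le\big(\tfrac12+o(1)\big)\|w(T)\|_X+o(1).
$$
Since $\|w(T)\|_X$ is locally bounded in $T$, iteration shows that it tends to zero.
Now (i) follows from \eqref{eq-window} and $\partial_tu=Aw-g$.

Under the hypothesis of (ii), respectively (iii), the derivatives $D^\beta\partial_t^ig$ with $|\beta|+2i\le k$
tend to zero in $C^\alpha_*$, respectively $C^\alpha$, on $\bar\Omega\times[T,T+1]$.
The same norms of the coefficients stay bounded. Lemma \ref{lem-time}, applied to $Lw=g$, completes the proof.
\end{proof}

\section{Appendix: Intermediate Schauder Theory}\label{sec-appendix}

The following interior estimate concerns uniformly parabolic equations and requires no continuity of the data in time.

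\begin{thm}\label{thm-interior}
Let $0<r<R$ and $t_-<t_0<t_1$, and set $Z=B_R\times(t_-,t_1]$.
Let $a_{ij},b_i,c,g$ be measurable in $Z$ and bounded in $C^{k,\alpha}(\bar B_R)$ uniformly in $t$,
with $a_{ij}=a_{ji}$ and $a_{ij}\xi_i\xi_j\ge\lambda|\xi|^2$.
If $w,Dw,D^2w,\partial_tw\in L^\infty(Z)$ and
$$
a_{ij}\partial_{ij}w+b_i\partial_iw+cw-\partial_tw=g\quad\text{a.e. in }Z,
$$
then
$$
\sum_{j=0}^{k+2}\|D^jw\|_{C^\alpha(\bar B_r\times[t_0,t_1])}\le C\Big\{\|w\|_{L^\infty(Z)}+\sup_t\|g(t)\|_{C^{k,\alpha}(\bar B_R)}\Big\}.
$$
The constant depends only on $n,k,\alpha,\lambda,r,R$, $t_0-t_-$, $t_1-t_0$, and the bounds for the coefficients.
\end{thm}

\begin{proof}
The case $k=0$ is the theorem of Brandt, Knerr, and Lieberman \cite{Brandt,Knerr,Lieberman}, which is also quoted in \cite{HX}.
Higher orders follow by difference quotients in the usual way.
Assume the result for $k-1$. It bounds $w(t)$ in $C^{k+1,\alpha}$ on an intermediate cylinder.
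For a unit vector $e$ and small $\eta$, write $w^\eta=(w(\cdot+\eta e,\cdot)-w)/\eta$, and likewise for the data.
Then $w^\eta$ solves the same equation with right-hand side
$$
g^\eta-\big(a_{ij}^\eta\partial_{ij}+b_i^\eta\partial_i+c^\eta\big)w(\cdot+\eta e,\cdot),
$$
which is bounded in $C^{k-1,\alpha}$ uniformly in $t$ and $\eta$.
Apply the result for $k-1$ to $w^\eta$ and let $\eta\to0$.
\end{proof}

\end{document}
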